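# Reflection and transmission windows for discrete nonlinear Schrödinger solitons at a linear impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering of a small-amplitude discrete soliton by a linear defect is analyzed rigorously. The approach of a slow soliton is governed by one number ρ, the linear reflection amplitude continued to the frequency of the soliton. For ρ < 0 the soliton is totally reflected at an explicit distance, however many bound states the well supports. For ρ > 0 it is accelerated into the defect. The edges of the reflection windows are therefore the zeros and poles of ρ. For a Gaussian well of fixed width these windows are computed and proved to coincide, in the small-amplitude limit, with the gaps between the branches of defect modes. Total transmission is proved at the points where a defect mode has the power of the soliton.

## I. Introduction

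A slow bright soliton can bounce off an attractive potential. The effect has been studied for point defects [1], for finite wells [2,3] and on lattices [4,5], and partial reflection has been observed with matter waves [6]. For the discrete nonlinear Schrödinger (DNLS) equation with a Gaussian well, Brazhnyi, Jisha and Rodrigues [7] found numerically that windows of total reflection alternate with windows of capture as the depth grows. In their simulations reflection occurs where no defect mode has the frequency of the soliton and a smaller power. Total transmission occurs at the "matching points", where the two powers agree. Related numerical rules appear in [1,3,5], and Lee and Brand [2] attributed the reflection to a trapped wave that is out of phase with the soliton.

Rigorous results are available for fast solitons [8–10] and for weak point defects [11]. Recently Caliaro and Noja [12] proved that slow solitons are reflected by repulsive potentials and by a class of metric graphs. Their argument requires the free soliton to realize the infimum of the energy at fixed power. This fails for a well, because moving power into a bound state lowers the energy. Turner and Weinstein [13] showed that poles and zeros of the reflection coefficient generate *stationary* nonlinear states, and studied their stability. We know of no proof that a well reflects a slow soliton, and of no rigorous determination of the windows.

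In this work we supply both. The criterion is a linear one, and it holds for defects ranging in width from one site to the width of the soliton. The proof uses Weinstein's modulation theory [14] and a corrected momentum of the kind used for kink pairs in [15]; see also [16]. The new ingredients are a soliton dressed by the Green function of the defect, and a bound on the transfer of power to the bound states that is uniform in their depth.

Section II introduces the model and its linear theory. Section III proves the reflection criterion. Section IV locates the windows and compares them with the defect modes, and Section V treats transmission.

## II. Model

We consider the DNLS equation

$$
i\dot\psi_n=\Delta_2\psi_n+V_n\psi_n+2|\psi_n|^2\psi_n,\qquad \Delta_2\psi_n=\psi_{n+1}+\psi_{n-1}-2\psi_n, \tag{1}
$$

with a real even potential. A well has $V_n>0$. The power is $P=\sum|\psi_n|^2$. The soliton arrives from the right, and $R$ and $T$ denote the fractions of $P$ in $n>0$ and $n<0$.

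For a soliton of frequency $-A^2$ put

$$
A=2\sinh(h/2),\qquad x=hn,\qquad \psi_n(t/A^2)=Ae^{-it}\,\overline{u(x,t)} .
$$

Then (1) becomes

$$
i\partial_tu=\mathcal Hu-N(u),\qquad N(u)=2|u|^2u, \tag{2}
$$

where $\mathcal H=\mathcal H_0-\mathcal V$, $\mathcal H_0=1-A^{-2}\Delta_2$ and $\mathcal V=A^{-2}V$. The soliton profile is $Q=\operatorname{sech}$.

We write $(f,g)=h\sum f\bar g$ and $\langle f,g\rangle=\operatorname{Re}(f,g)$. The norms $\|\cdot\|_p$ carry the same weight $h$, with $\|\cdot\|=\|\cdot\|_2$ and $\|f\|_{H^1}^2=\langle\mathcal H_0f,f\rangle$. The flow conserves $\|u\|^2$ and

$$
S(u)=\langle\mathcal Hu,u\rangle-\|u\|_4^4 .
$$

We assume that

$$
|V_n|\le M\lambda^{-2}e^{-|n|/\lambda}\quad\text{for some }\lambda\in[1,1/(5h)]. \tag{3}
$$

The constant $M$ is arbitrary. This class contains the defect $V_n=V_0e^{-n^2/2d^2}$ of [7] whenever $V_0d^2$ is bounded and $1\lesssim d\lesssim1/A$. From (3),

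$$
\sum(1+|n|)|V_n|e^{4h|n|}\lesssim1,\qquad |\mathcal V(x)|\lesssim e^{-5|x|}\quad(|x|\ge1). \tag{4}
$$

In Sections II and III implicit constants depend only on $M$. An $O(\cdot)$ term that is a function is measured in $\|\cdot\|$.

Let $f_n(k)$ be the Jost solution of $f_{n+1}+f_{n-1}+V_nf_n=2\cosh k\,f_n$ that behaves as $e^{-kn}$ for $n\to+\infty$. Unless $-A^2$ is an eigenvalue of $-\Delta_2-V$, there are unique real numbers $\rho,\tau$ with

$$
\tau f_{-n}(h)=f_n(-h)+\rho f_n(h). \tag{5}
$$

They are the reflection and transmission amplitudes at the imaginary wave number $ih$. For a single-site defect, for instance, $\rho=V_0/(2\sinh h-V_0)$.

Let $G$ and $G_0$ be the inverses of $\mathcal H$ and $\mathcal H_0$. The kernel of $G_0$ is $c_he^{-|x-x'|}$, with $c_h=A^2/(2h\sinh h)=\frac12+O(h^2)$. Since $\mathcal H$ need not be positive, we use the norm

$$
\|f\|_*^2=\langle|\mathcal H|f,f\rangle=\langle\mathcal Hf,f\rangle+2\sum_l\mu_l|(f,\phi_l)|^2 .
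$$

Here $-\mu_l$ are the negative eigenvalues of $\mathcal H$ and $\phi_l$ are its normalized eigenfunctions. Finally, $\chi_Y(x)=\chi_1(x/Y)$, where $\chi_1$ is a fixed smooth function rising from $0$ on $x\le\frac14$ to $1$ on $x\ge\frac12$.

**Lemma 1.** *Assume (3), $|\rho|,|\tau|\le M$, and $h$ small.*

*(a) The kernels satisfy*

$$
|G-G_0|\lesssim e^{-|x|-|x'|},\qquad |G-G_0-c_h\rho e^{-x-x'}|\lesssim e^{-x-x'}(e^{-x}+e^{-x'}).
$$

*(b) There are $O(1)$ negative eigenvalues. For some $\alpha=\alpha(M)\in(0,\frac16]$,*

$$
|\phi_l|\lesssim\kappa_l^{1/2}e^{-\kappa_l|x|},\qquad 1+\alpha\le\kappa_l\lesssim1/h,\qquad\mu_l\asymp\kappa_l^2 .
$$

*(c) $\|f\|+\|f\|_\infty\lesssim\|f\|_*\lesssim\|\mathcal Hf\|$. For large $Y$, $\|\chi_Yf\|_{H^1}\le(1+C/Y)\|f\|_*$.*

*Proof.* The function $m_n=e^{kn}f_n(k)$ solves

$$
m_n=1-\sum_{n'>n}\frac{1-e^{-2k(n'-n)}}{2\sinh k}V_{n'}m_{n'} .
$$

For $k\ge-h$ the fraction is at most $(n'-n)e^{2h(n'-n)}$. For $k>0$ it is also at most $1/(2k)$. Iteration and (4) give, for $n\ge0$,

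$$
|m_n-1|\lesssim e^{-4hn},\qquad |m_n-1|\lesssim 1/(kn)\quad(k>0). \tag{6}
$$

(a) For $n\le n'$ we have $G(x,x')=c_h\tau f_{-n}(h)f_{n'}(h)$. If $n\le0\le n'$, then (6) bounds this by $Ce^{-|x|-|x'|}$. If $0\le n\le n'$, then (5) and (6) give

$$
G=G_0+c_h\rho e^{-x-x'}+O(e^{-3x-x'}).
$$

The remaining case of the first bound follows by symmetry. When $\min(x,x')<0$, the second bound follows from the first.

(b) By (a) and Schur's test, $\|G\|\lesssim1$, so $\mu_l\gtrsim1$. Define $\kappa_l$ by $2\cosh(\kappa_lh)-2=A^2(1+\mu_l)$. Since $|V_n|\le M$, we have $\kappa_lh\lesssim1$, and the stated relations for $\kappa_l$ follow.

Each $\phi_l$ is even or odd, and for $n\ge0$ it is proportional to $f_n(\kappa_lh)$. By (6) this function is $O(e^{-\kappa_lx})$, and it exceeds $\frac12e^{-\kappa_lx}$ for $x\ge C/\kappa_l$. Normalization gives the bound on $\phi_l$.

A Dirichlet condition at $n=0$ removes at most one eigenvalue. The Birman–Schwinger trace bound on each half-line then limits their number to $1+\sum|nV_n|$.

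(c) The diagonal of the kernel of $|\mathcal H|^{-1}$ is $G(x,x)+2\sum\mu_l^{-1}\phi_l(x)^2\lesssim1$. This gives the $L^\infty$ bound, and $\|G\|\lesssim1$ gives the other two inequalities of the first claim.

With $\chi=\chi_Y$, summation by parts and (4) yield

$$
\|\chi f\|_{H^1}^2=\langle\mathcal Hf,\chi^2f\rangle+O(Y^{-2}\|f\|^2)\le\|f\|_*\|\chi^2f\|_*+CY^{-2}\|f\|_*^2 .
$$

On the support of $\chi$, both $\mathcal V$ and $\mu_l^{1/2}\phi_l$ are exponentially small. Hence $\|\chi^2f\|_*\le\|\chi f\|_{H^1}+CY^{-1}\|f\|$. Solving the resulting quadratic inequality finishes the proof. ∎

## III. Scattering of a slow soliton by the defect

We launch the soliton from the site $X_0/h$ with velocity $v=\epsilon h$ toward the defect, and we allow a small perturbation:

$$
\big\|u(0)-\chi_{X_0}e^{-i\epsilon(x-X_0)/2}Q(x-X_0)\big\|_*\le\epsilon^{4/3}. \tag{7}
$$

The untruncated sech profile satisfies (7) if $e^{-2X_0}\le h\epsilon^3$ and $X_0\ge3\ln(1/\epsilon)$, with $\epsilon$ small. Indeed, by (4) and Lemma 1(b), the omitted tail has squared norm $O(e^{-X_0}+h^{-1}e^{-2X_0})$.

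**Theorem 1.** *For every $M$ there are $\alpha,c,\delta,\epsilon_0>0$ with the following property. Assume (3), (7) and*

$$
M^{-1}\le|\rho|\le M,\qquad|\tau|\le M,\qquad h\le\epsilon\le\epsilon_0,\qquad3\ln(1/\epsilon)\le X_0\le\epsilon^{-c}.
$$

*Then there are $C^1$ functions $X,\theta$ on an interval $[0,t_1]$, with $X(0)=X_0+O(\epsilon^{4/3})$, such that*

$$
\big\|u-e^{i\theta}e^{i\dot X(x-X)/2}Q(x-X)\big\|\lesssim e^{-X}+s^{1+\alpha/2},\qquad s=\epsilon+e^{-X}, \tag{8}
$$

$$
\dot X^2=\epsilon^2+16\rho\,e^{-2X}+O(s^{2+\alpha}). \tag{9}
$$

*(a) If $\rho<0$, the soliton is totally reflected. Its closest approach is*

$$
\min X=\ln\frac{4\sqrt{|\rho|}}{\epsilon}+O(\epsilon^\alpha).
$$

*It returns to $X(t_1)=X(0)$ with $\dot X(t_1)=\epsilon+O(\epsilon^{1+\alpha})$ and $R=1-O(\epsilon^{2+\alpha})$.*

*(b) If $\rho>0$, then $X$ decreases monotonically to $X(t_1)=\ln(1/\delta)$, where $|\dot X|\ge\sqrt\rho\,\delta$. This distance and this speed bound do not depend on the incident velocity.*

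In the original units the velocity range is $A^2\lesssim v\le\epsilon_0A$. Equation (9) has the form of the classical two-soliton law [17]: the soliton interacts with a mirror image of relative amplitude $\rho$.

The proof occupies the rest of this section. We take $\alpha$ from Lemma 1, and then choose $c$, $\delta$ and $\epsilon_0$ small, in that order. Implicit constants do not depend on these three.

### A. The dressed soliton

From now on $Q$ and the other profiles are functions of $y=x-X$. By Poisson summation, lattice sums of smooth exponentially decaying profiles equal their integrals up to $O(h^3)$. Note that $h\le s$.

The addition formula for $\cosh$ gives

$$
q:=\mathcal H_0Q=\frac{2\cosh h\,\sinh^2h}{A^2}\,\frac{Q^3}{1+Q^2\sinh^2h}=2Q^3\,[1+O(h^2)] .
$$

Define the dressed soliton, its tail and its residual by

$$
\Phi=Gq=Q+\zeta,\qquad\zeta=(G-G_0)q,\qquad r=\mathcal H\Phi-2\Phi^3 .
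$$

Lemma 1(a) gives $|\partial_X^k\zeta|\lesssim e^{-X-|x|}$ for $k\le2$. In particular $Q|\zeta|\lesssim e^{-2X}$, and so

$$
r=(q-2Q^3)-6Q^2\zeta+O(s^3),\qquad\|r\|+\|\partial_Xr\|\lesssim s^2 .
$$

For profiles $F_1,F_2$ that decay as $e^{-3|y|}$, the second bound of Lemma 1(a) gives

$$
\langle F_1,(G-G_0)F_2\rangle=\tfrac12\rho e^{-2X}\int F_1e^{-y}dy\int F_2e^{-y}dy+O(s^3).
$$

We have $\int2Q^3e^{-y}=\int(2Q^3)'e^{-y}=4$, and $\langle q-2Q^3,Q'\rangle=O(h^3)$ by parity. Also

$$
S(\Phi)=S_h+\langle q-4Q^3,\zeta\rangle+O(s^3),\qquad S_h=\int(qQ-Q^4).
$$

Therefore, with $U(X)=-8\rho e^{-2X}$,

$$
S(\Phi)=S_h+U+O(s^3),\qquad2\langle r,\partial_X\Phi\rangle=U'+O(s^3). \tag{10}
$$

### B. Equations for the collective coordinates

Put $\chi=\chi_X$, $Z=(yQ)'$, and $\underline F=\chi F$ for a profile $F$. For the profiles used below, (4) gives

$$
\underline F=F+O(s^{1/3}),\qquad\mathcal H\underline F=F-F''+O(s^{1/3}).
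$$

Write $u=e^{i\theta}(\Phi+\eta)$ with $\eta=\eta_1+i\eta_2$, and fix $X,\theta$ by

$$
\langle\eta,\underline{yQ}\rangle=\langle\eta,i\underline Z\rangle=0 . \tag{11}
$$

Since $\int yQQ'=-1$ and $\int QZ=1$, the implicit function theorem provides this decomposition while $\eta$ is small and $X$ is large.

Let $\partial_h$ be the centered difference quotient and $\mathsf p=-i\chi\partial_h\chi$. Define the corrected momentum, the remainder and the energy deficit by

$$
\Pi=2\langle\eta_2,\partial_X\Phi\rangle+\langle\mathsf p\eta,\eta\rangle,\qquad
\xi=\eta-\tfrac i2\Pi\,\underline{yQ},\qquad
D=\tfrac12\epsilon^2-\tfrac12\Pi^2-U .
$$

We have $\mathcal H(\Phi-\underline Q)=O(e^{-X/2})$. Hence (7) and Lemma 1(c) give, at $t=0$,

$$
\Pi=-\epsilon+O(\epsilon^{4/3}),\qquad\|\xi\|_*\lesssim\epsilon^{4/3},\qquad|D|\lesssim\epsilon^{7/3}. \tag{12}
$$

We work on the maximal interval $[0,t_1]$ on which $\ln(1/\delta)\le X\le X(0)$ and

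$$
\|\xi\|_*^2+|D|\le s^{2+\alpha}. \tag{13}
$$

On this interval $|\Pi|+\|\eta\|_*+\|\eta\|_\infty\lesssim s$. Conservation of power, together with $\|\Phi\|^2=2+O(s^{3/2})$, gives

$$
\langle\eta_1,Q\rangle=O(s^{4/3}). \tag{14}
$$

Equation (2) reads

$$
\partial_t\eta=-i\big[L_+\eta_1+iL_-\eta_2+r-N_2+\dot\theta(\Phi+\eta)\big]-\dot X\partial_X\Phi, \tag{15}
$$

where $L_+=\mathcal H-6\Phi^2$, $L_-=\mathcal H-2\Phi^2$, and

$$
N_2=2\Phi(3\eta_1^2+\eta_2^2)+4i\Phi\eta_1\eta_2+2|\eta|^2\eta .
$$

Differentiate (11), and use $L_-\underline{yQ}=-2Q'+O(s^{1/3})$ and $L_+\underline Z=-2Q+O(s^{1/3})$. This gives

$$
\dot X=-2\langle\eta_2,Q'\rangle,\qquad\dot\theta=2\langle\eta_1,Q\rangle,
$$

up to errors $O\big(s^{4/3}+s^{1/3}(|\dot X|+|\dot\theta|)\big)$. With (14) we conclude that

$$
\dot X=\Pi+O(s^{4/3}),\qquad\dot\theta=O(s^{4/3}). \tag{16}
$$

In particular $\dot X(0)<0$, so $t_1>0$.

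We next compute $\dot\Pi$. For its linear part, (15), (10) and $L_+\partial_X\Phi=\partial_Xr$ give

$$
\frac d{dt}2\langle\eta_2,\partial_X\Phi\rangle=-U'-4\langle QQ',3\eta_1^2+\eta_2^2\rangle+2\dot X\langle\eta_2,Q''\rangle+O(s^{7/3}). \tag{17}
$$

For the quadratic part, set $\mathsf W\eta=6Q^2\eta_1+2iQ^2\eta_2$ and write (15) as

$$
\partial_t\eta=-i\mathcal H\eta+i\mathsf W\eta+\dot XQ'+O(s^{4/3}).
$$

Lemma 1(c) gives $\|\mathsf p\eta\|\lesssim s$. So the error term and the time dependence of $\chi$ contribute $O(s^{7/3})$. Summation by parts gives

$$
2\langle\mathsf p\eta,i\mathsf W\eta\rangle=4\langle QQ',3\eta_1^2+\eta_2^2\rangle+O(s^3),
$$

$$
2\dot X\langle\mathsf p\eta,Q'\rangle=-2\dot X\langle\eta_2,Q''\rangle+O(s^{7/3}).
$$

These cancel the two middle terms of (17). The operator $\partial_h$ is antisymmetric and commutes with $\mathcal H_0$, so the last contribution is

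$$
2\langle\mathsf p\eta,-i\mathcal H\eta\rangle=2\big\langle\partial_h(\chi\eta),[\chi,\mathcal H_0]\eta-\chi\mathcal V\eta\big\rangle .
$$

The term with $\mathcal V$ is $O(s^3)$ by (4). The commutator is a first-order difference operator with coefficients $O(1/X)$, supported within one site of $[X/4,X/2]$. Near that interval the $H^1$ norm of $\eta$ is $O(\|\xi\|_*+s^{4/3})$, by Lemma 1(c) with $Y=X/4$. Thus

$$
\dot\Pi=-U'+O\big(\|\xi\|_*^2/X+s^{7/3}\big),\qquad|\dot D|\lesssim\frac sX\|\xi\|_*^2+s^{10/3}, \tag{18}
$$

where the second estimate uses (16).

### C. Energy balance

Expanding $S$ about $\Phi$ and using (10),

$$
S(u)=S_h+U+\langle(\mathcal H-\mathsf W)\eta,\eta\rangle+O(s^3).
$$

The definitions of $\Pi$ and $\xi$ give $\langle\xi_2,Q'\rangle=O(s^{4/3})$. Hence the quadratic term equals $\frac12\Pi^2+\langle(\mathcal H-\mathsf W)\xi,\xi\rangle+O(s^{7/3})$. Conservation of $S$ and (12) now yield

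$$
\langle(\mathcal H-\mathsf W)\xi,\xi\rangle=D+O(s^{7/3}).
$$

We use Weinstein's coercivity theorem [14]: there is $c_0>0$ such that

$$
\langle\mathsf Wg,g\rangle\le(1-c_0)\|g\|_{H^1}^2
$$

for all $g\in H^1(\mathbb R)$ orthogonal to $Q,\ yQ,\ iQ',\ iZ$. For general $g$ it holds, with a smaller $c_0$, after adding a multiple of the squares of these four scalar products. It transfers to the lattice by piecewise linear interpolation, which introduces only errors $O(h\|g\|_{H^1}^2)$.

Apply this to $g=\chi\xi$. Its four scalar products are $O(s^{4/3})$, by (11), (14), parity and the bound on $\langle\xi_2,Q'\rangle$. Lemma 1(c) then gives

$$
\langle\mathsf W\xi,\xi\rangle\le(1-c_0/2)\|\xi\|_*^2+Cs^{8/3}.
$$

Therefore

$$
\|\xi\|_*^2\lesssim|D|+\sum_l\mu_l|(\xi,\phi_l)|^2+s^{7/3}. \tag{19}
$$

### D. Excitation of the bound states

The sum in (19) is not controlled by the energy. We show that each of its terms obeys

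$$
\mu^{1/2}|(\xi,\phi)|\lesssim s^{1+\alpha}+\int_0^ts^{2+\alpha}dt' . \tag{20}
$$

Since $\mu^{1/2}\|\chi\phi\|\lesssim e^{-X/4}$, we may replace $\xi$ by $\eta$. At $t=0$ the bound follows from (12).

*Shallow states, $\kappa\le4$.* The amplitude $b=(\eta,\phi)$ satisfies

$$
i\dot b=(\dot\theta-\mu)b+\big(q-N(\Phi+\eta)+\dot\theta\Phi-i\dot X\partial_X\Phi,\ \phi\big).
$$

Pointwise, $|q-N(\Phi+\eta)|\lesssim sQ^2+s^3$. Moreover $(\partial_X^k\Phi,\phi)=-\mu^{-1}(\partial_X^kq,\phi)$. Since $|\phi|\lesssim e^{-(1+\alpha)|x|}$, its overlaps with $Q^2$, $q$ and $q'$ are $O(s^{1+\alpha})$. Hence $|b|$ changes at a rate $O(s^{2+\alpha})$, which gives (20).

*Deep states, $\kappa>4$.* Here $\mu$ may be as large as $h^{-2}$, and we use the fast oscillation. Since $\mu^{1/2}|(\Phi,\phi)|\lesssim s^3$, it suffices to bound $a=(u,\phi)$. It satisfies

$$
\frac d{dt}\big(e^{-i\mu t}a\big)=ie^{-i\mu t}\mathcal N,\qquad\mathcal N=(N(u),\phi).
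$$

From $|u|\lesssim se^{|x|}$ we get $|\mathcal N|\lesssim s^3$ and $\||u|^2\phi\|\lesssim s^2$.

Let $t_\mu=\pi/\mu<1$. The function $e^{i\theta}\eta$ solves the linear equation with a forcing $O(s)$. Also $\|(e^{-it\mathcal H}-1)f\|\le(2t)^{1/2}\|f\|_*$. With (16) this gives

$$
\|u(t+t_\mu)-u(t)\|\lesssim t_\mu^{1/2}s,\qquad|\mathcal N(t+t_\mu)-\mathcal N(t)|\lesssim t_\mu^{1/2}s^3 .
$$

A shift by $t_\mu$ reverses the sign of $e^{-i\mu t}$. Averaging the integral with its shifted copy, we obtain

$$
\Big|\int_0^te^{-i\mu t'}\mathcal N\,dt'\Big|\lesssim t_\mu^{1/2}\int_0^ts^3dt'+t_\mu s^3 .
$$

Multiplication by $\mu^{1/2}$ proves (20).

### E. Closing the estimates

By (13), $\Pi^2=\epsilon^2+16\rho e^{-2X}+O(s^{2+\alpha})$. This determines the shape of the trajectory.

If $\rho>0$, then $|\Pi|\asymp s$. So $\Pi$ stays negative and $-\dot X\asymp s$.

If $\rho<0$, then $e^{-X}\lesssim\epsilon$ and $s\asymp\epsilon$. Define $X_1$ by $16|\rho|e^{-2X_1}=\epsilon^2/2$. For $X\ge X_1$ we have $|\dot X|\asymp\epsilon$. For $X\le X_1$, (18) gives $\dot\Pi\gtrsim\epsilon^2$. The motion therefore consists of at most an inward leg, a stay of duration $O(1/\epsilon)$ in $X\le X_1$, and an outward leg.

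In both cases $t_1$ is finite. For a constant $C_1=C_1(M)$ let

$$
E(t',t)=\exp\Big(C_1\int_{t'}^t\frac sX\Big).
$$

Then $E\lesssim X_0^C$. For $\rho>0$ we have more precisely $E\le[X(t')/X(t)]^C$. Using $X$ as the integration variable on each leg, we find for $1\le p\le3$

$$
\int_0^ts^{1+p}E(t',t)\,dt'\lesssim\epsilon^pX_0^{C+1}+e^{-pX(t)}\lesssim s(t)^{p-\alpha/4}, \tag{21}
$$

provided that $c(C+1)\le\alpha/4$.

Equations (19)–(21) give $\|\xi\|_*^2\lesssim|D|+s^{2+3\alpha/2}$. Then (18) becomes

$$
|\dot D|\le C_1\frac sX|D|+Cs^{3+3\alpha/2}.
$$

Gronwall's inequality, (12) and (21) yield

$$
\|\xi\|_*^2+|D|\lesssim s^{2+5\alpha/4}.
$$

Since $s\le2\delta$, this strictly improves (13) for small $\delta$. The interval can therefore end only when $X$ returns to $X(0)$, if $\rho<0$, or reaches $\ln(1/\delta)$, if $\rho>0$.

Equations (8) and (9) follow from (13) and (16). Evaluating them at the minimum of $X$ and at $t_1$ gives (a) and (b). ∎

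With sums replaced by integrals and $q=2Q^3$, the same proof applies to the continuum equation, for $H^2$ data and any even potential with $|\mathcal V|\le Me^{-5|x|}$. There $\epsilon$ has no lower bound.

## IV. Windows and stationary defect modes

We now take $V_n=V_0g_n$ with $g_n=e^{-n^2/2d^2}$, and vary the depth $V_0$.

Call $V_0$ a *threshold* if $(\Delta_2+V)z=0$ has a nonzero bounded solution, normalized by $z_n\to1$ as $n\to+\infty$. Denote the thresholds by $0=\nu_0<\nu_1<\dots$ and put $I_j=\sum g_nz_n^2$. With $\nu_j$ the threshold nearest to $V_0$, define the detuning

$$
\gamma=\frac{I_j(V_0-\nu_j)}{2h}.
$$

Whenever $h\to0$ below, $d$ is fixed and $V_0$ stays in a bounded range. Constants may depend on both and on a margin $\delta'>0$.

**Proposition 1.** *(a) For all $h,d>0$, the zeros $\nu_j^-$ and poles $\nu_j^+$ of $\rho$ interlace:*

$$
0=\nu_0^-<\nu_0^+<\nu_1^-<\nu_1^+<\cdots .
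$$

*One has $\rho<0$ exactly for $V_0<0$ and in the windows $\nu_j^+<V_0<\nu_{j+1}^-$.*

*(b) As $h\to0$,*

$$
\nu_j^-=\nu_j+O(A^2),\qquad\nu_j^+=\nu_j+\frac{2A}{I_j}+O(A^2).
$$

*Uniformly for $|\gamma-1|\ge\delta'$,*

$$
\rho=\frac\gamma{1-\gamma}+O(h),\qquad\tau=\frac{(-1)^j}{1-\gamma}+O(h). \tag{22}
$$

*Proof.* Let $W[f,\tilde f]=f_n\tilde f_{n+1}-f_{n+1}\tilde f_n$. By (5),

$$
\tau=\frac{2\sinh h}w,\qquad\rho=\frac Bw,\qquad w=W[f_n(h),f_{-n}(h)],\qquad B=W[f_{-n}(h),f_n(-h)] .
$$

Both $w$ and $B$ are entire in $(h,V_0)$. For $h>0$ they have no common zero, because $f_{-n}(h)\not\equiv0$.

(a) The zeros of $w$ are the depths at which $-A^2$ is an eigenvalue. They are positive, and there are infinitely many because $g^{1/2}G_0g^{1/2}$ is positive, compact and of infinite rank.

Let $\mathsf f_n$ be the solution (5). The Wronskian $W[\mathsf f,\partial_{V_0}\mathsf f]$ has increments $-g_n\mathsf f_n^2$. It vanishes at $-\infty$ and tends to $-2\sinh h\,\partial_{V_0}\rho$ at $+\infty$. Hence

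$$
\partial_{V_0}\rho=\frac1{2\sinh h}\sum g_n\mathsf f_n^2>0 .
$$

So $\rho$ increases from $-\infty$ to $+\infty$ between consecutive poles. Since $\rho=0$ at $V_0=0$, claim (a) follows.

(b) The thresholds are the zeros of $w(0,\cdot)$. None is negative, since for $V_0<0$ the solution $f_n(0)$ is positive and strictly decreasing.

At a threshold $z_{-n}=\vartheta z_n$ with $\vartheta=\pm1$. The same Wronskian summation gives $\partial_{V_0}w=-\vartheta I_j$. The zeros are thus simple, and $\vartheta=(-1)^j$. Moreover $\partial_hf_n(0)$ solves the zero-energy equation and behaves as $-n$, which gives $\partial_hw=2\vartheta$.

Reflecting $n\to-n$ shows that $B$ is even in $h$, and $B(0,\cdot)=-w(0,\cdot)$. With $\Delta=V_0-\nu_j$ we obtain

$$
w=\vartheta(2h-I_j\Delta)+O(h^2+\Delta^2),\qquad B+w=2\vartheta h+O(h^2+h|\Delta|).
$$

The implicit function theorem locates the zeros of $w$ and $B$. If $|\gamma-1|\ge\delta'$, then $|w|\gtrsim h+|\Delta|$, and (22) follows. ∎

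By (22), Theorem 1 applies uniformly whenever $\gamma$ stays away from $0$ and $1$. The $j$th reflection window has width

$$
\nu_{j+1}-\nu_j-2A/I_j+O(A^2).
$$

It shrinks as the amplitude grows, as observed in [7].

A *defect mode* is a nonzero localized solution of (1) with frequency $-A^2$, that is, a solution of $u=GN(u)$.

**Theorem 2.** *For every $\delta'\in(0,1)$ and sufficiently small $A$:*

*(a) For $|\gamma|\le1-\delta'$ there is a continuous branch of defect modes of parity $(-1)^j$, with $P=2A\,[1-\gamma+O(A)]$.*

*(b) For $\gamma\notin(0,1+\delta')$ there is no defect mode, of any symmetry, with $P\le2A(1-\delta')$.*

*Proof.* We compare $G$ with a point interaction, in analogy with the known continuum limit at a zero-energy resonance [18]. The kernel of $(1-\partial_x^2-2\gamma\delta(x))^{-1}$ is

$$
\Gamma_\gamma=\tfrac12e^{-|x-x'|}+\frac\gamma{2(1-\gamma)}e^{-|x|-|x'|}.
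$$

The value $\gamma=\pm\infty$ corresponds to a Dirichlet condition. Let $\sigma(x)=1$ for even $j$ and $\sigma(x)=\operatorname{sgn}x$ for odd $j$.

For fixed $d$ we have $f_n(\pm h)=e^{\mp hn}[1+O(e^{-n})]$ on $n\ge0$. The formula for $G$ and (22) then give

$$
|G(x,x')-\sigma(x)\Gamma_\gamma(x,x')\sigma(x')|\lesssim\big(h+e^{-|n|}+e^{-|n'|}\big)e^{-|x-x'|}. \tag{23}
$$

Comparing sums with integrals, we find for $F\in W^{1,1}(\mathbb R)$

$$
\|G(\sigma F)-\sigma\Gamma_\gamma F\|_1\lesssim h\|F\|_{W^{1,1}} . \tag{24}
$$

Also, $G$ maps both $L^1$ and $L^2$ into $L^2\cap L^\infty$, uniformly in $h$.

(a) The point-defect mode [1] is $\mathcal U=Q(|x|+x_0)$ with $\tanh x_0=\gamma$. It satisfies $\mathcal U=\Gamma_\gamma N(\mathcal U)$ and $\int\mathcal U^2=2(1-\gamma)$.

We solve $F=N(GF)$ among real $L^2$ functions of parity $(-1)^j$. Put $F_0=\sigma N(\mathcal U)$ and $F_1=N(GF_0)$. By (24), $\|F_1-F_0\|_1\lesssim h$, and therefore $\|F_1-N(GF_1)\|\lesssim h$.

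The linearization at $F_1$ is $1-6(GF_1)^2G$. Extend lattice functions as step functions and conjugate by $\sigma$. By (23), the compact part then converges in Hilbert–Schmidt norm to $6\,\mathcal U^2\Gamma_\gamma$.

An even null vector of $1-6\,\mathcal U^2\Gamma_\gamma$ would give a decaying solution of the linearized equation, necessarily a multiple of $Q'(|x|+x_0)$. The jump condition at $x=0$ excludes this, because

$$
Q''(x_0)+\gamma Q'(x_0)=-Q(x_0)^3\ne0 .
$$

The linearization is thus uniformly invertible. The contraction principle gives a solution $F=F_1+O(h)$ that is continuous in $V_0$. For $u=GF$ we obtain $\|u\|^2=2(1-\gamma)+O(h)$, and $P=A^2\|u\|^2/h$.

(b) We first show that such a mode is bounded. For any sequence $\varphi$ and integer $L\ge1$,

$$
\|\varphi\|_{\ell^\infty}\lesssim L^{-1/2}\|\varphi\|_{\ell^2}+L^2\|(\Delta_2+V)\varphi\|_{\ell^\infty}. \tag{25}
$$

For bounded $L$ this is trivial. For large $L$, take $n_0\ge0$ by symmetry. Variation of constants shows that on $[n_0,n_0+L]$ the sequence $\varphi$ differs from a zero-energy solution $z$ by at most a multiple of the last term. Every such solution has the form

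$$
z_n=a+b(n-n_0)+O\big((|a|+|b|)e^{-n}\big).
$$

Its mean square on the interval therefore dominates $|z_{n_0}|^2$, which proves (25).

Take $\varphi=Au$ and $m=\|\varphi\|_{\ell^\infty}\le\sqrt{2A}$. If $m\ge A$, then $|(\Delta_2+V)\varphi|\le3m^3$. Choosing $L$ to be a small multiple of $1/m$ gives $m\lesssim A$. Hence $\|u\|_\infty\lesssim1$.

Suppose now that (b) fails along a sequence $h\to0$, with $j$ fixed and $\gamma\to\gamma_*\in[-\infty,0]\cup[1+\delta',\infty]$. From $u=GN(u)$ we get $\|u\|_\infty\gtrsim1$ and, at a maximum point $x_h$ of $|u|$,

$$
h\sum e^{-|x-x_h|}|u|^3\gtrsim1 .
$$

Away from $x=0$ the second difference quotients of $u$ are bounded, so we can pass to locally uniform limits. By Fatou's lemma their squared norms are at most $2(1-\delta')$.

If $x_h$ is unbounded, the translates converge to a free soliton, whose squared norm is $2$. This is a contradiction.

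If $x_h$ is bounded, (23) gives a nonzero solution of $\mathcal U=\Gamma_{\gamma_*}N(\mathcal U)$. On each half-line it is zero or a piece of a soliton, so the Dirichlet case is impossible. The matching conditions leave only a free soliton, if $\gamma_*=0$, or the mode of part (a), if $|\gamma_*|<1$. Since then $\gamma_*\le0$, the squared norm is at least $2$, again a contradiction. ∎

The defect-free soliton is the case $V_0=0$ of part (a), so its power is $P_A=2A+O(A^2)$. Theorems 1 and 2 give the following picture for small $A$, outside arbitrarily small margins in $\gamma$ and $P/P_A$.

| Detuning | Sign of $\rho$ | Mode with $P<P_A$ | Slow soliton |
|---|---|---|---|
| $\gamma<0$ or $\gamma>1$ | negative | none | totally reflected |
| $0<\gamma<1$ | positive | exists, with $P/P_A\to1-\gamma$ | drawn into the defect |

This proves the reflection rule of [7] in the small-amplitude limit. Each branch also contains a matching point $P=P_A$. All such points have $\gamma=O(A)$, that is, $V_0=\nu_j+O(A^2)$.

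## V. Transmission at the matching points

Near a threshold the velocity need not be small compared with the amplitude.

**Theorem 3.** *Fix $d,j,K$ and any $\epsilon>0$, and let $|V_0-\nu_j|\le KA^2$. Take*

$$
u(0)=\chi_{X_0}e^{-i\epsilon(x-X_0)/2}Q(x-X_0),
$$

*with $X_0$ large depending on $\epsilon$. For sufficiently small $A$, at time $t_1=2X_0/\epsilon$,*

$$
\big\|u-e^{i\theta}e^{-i\epsilon x/2}Q(x-X)\big\|^2+(1-T)\le Ce^{-X_0}+C'A
$$

*for some $\theta$ and some $X$ with $|X+X_0|\le1$. Here $C$ depends only on $\epsilon$, and $C'$ is independent of $A$.*

*Proof.* Let $\mathcal U$ solve the free continuum equation $i\partial_t\mathcal U=(1-\partial_x^2)\mathcal U-N(\mathcal U)$ with the same datum. It is smooth and rapidly decaying on $[0,t_1]$. Define on the lattice

$$
u_0=\sigma\mathcal U,\qquad u_{k+1}=G\,[\,i\partial_tu_k+N(u_k)\,],\quad k=0,1 .
$$

Since $\gamma=O(h)$, estimate (24) holds with $\Gamma_0$. Also $u_1=G[\sigma(1-\partial_x^2)\mathcal U]$. Hence $u_1-u_0$ and its time derivatives are $O(h)$ in $L^1$ and bounded in $L^\infty$. It follows that $u_2-u_1$ and its time derivative are $O(h)$ in $L^2\cap L^\infty$, and so

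$$
i\partial_tu_2-\mathcal Hu_2+N(u_2)=i\partial_t(u_2-u_1)+N(u_2)-N(u_1)=O(h).
$$

The datum vanishes near the defect, so $u_1-u_0=O(h^2)$ at $t=0$. The error $e=u-u_2$ is therefore $O(h)$ initially. Using $\|e\|_\infty^2\le h^{-1}\|e\|^2$, we get

$$
\frac d{dt}\|e\|\lesssim\big(1+h^{-1}\|e\|^2\big)\|e\|+h .
$$

Thus $\|e\|\lesssim h$ on $[0,t_1]$, and $\|u-\sigma\mathcal U\|\lesssim h^{1/2}$.

Finally we use Galilean invariance and the orbital stability of the continuum soliton [14]. A datum within a small distance $\beta$ of a soliton in $H^1$ stays within $O(\beta)$ of a translated and rotated soliton, whose velocity changes by $O(\beta)$. Here $\beta=O(e^{-X_0/2})$. At time $t_1$ the soliton is centered near $-X_0$, where $\sigma$ is constant, and the claim follows. ∎

## VI. Conclusion

We have proved that the sign of the linear reflection amplitude at the soliton frequency decides whether a slow discrete soliton is turned back before it reaches a defect. The result covers barriers and wells with any number of bound states, and it gives the velocity law and the turning point. For a Gaussian well of fixed width it yields the reflection windows explicitly. It also establishes, for small amplitudes, the links between reflection, transmission and defect modes that were found numerically in [7].

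The constants are not optimized, so we do not claim that the theorems cover the particular amplitudes simulated in [7]. Theorem 1 describes one complete collision and makes no statement for later times. For $\rho>0$ it follows the soliton only to within a fixed number of soliton widths of the defect. A proof of the subsequent capture remains open.

## References

[1] R. H. Goodman, P. J. Holmes and M. I. Weinstein, Physica D **192**, 215 (2004).

[2] C. Lee and J. Brand, Europhys. Lett. **73**, 321 (2006).

[3] T. Ernst and J. Brand, Phys. Rev. A **81**, 033614 (2010).

[4] F. Palmero *et al.*, *Solitons in one-dimensional nonlinear Schrödinger lattices with a local inhomogeneity*, arXiv:0712.2322.

[5] V. A. Brazhnyi and M. Salerno, Phys. Rev. A **83**, 053616 (2011).

[6] A. L. Marchant *et al.*, Phys. Rev. A **93**, 021604 (2016).

[7] V. A. Brazhnyi, C. P. Jisha and A. S. Rodrigues, *Interaction of discrete nonlinear Schrödinger solitons with a linear lattice impurity*, arXiv:1301.4346.

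[8] J. Holmer, J. Marzuola and M. Zworski, Commun. Math. Phys. **274**, 187 (2007).

[9] K. Datchev and J. Holmer, *Fast soliton scattering by attractive delta impurities*, arXiv:0804.0395.

[10] C. C. Hogan and J. Murphy, *Transmission of fast solitons for the NLS with an external potential*, arXiv:2310.06769.

[11] J. Holmer and M. Zworski, *Slow soliton interaction with delta impurities*, arXiv:math/0702465.

[12] M. Caliaro and D. Noja, *Confinement and orbital stability of solitons of the NLS equation on metric graphs*, arXiv:2603.09775.

[13] J. C. Turner and M. I. Weinstein, *Resonance-induced nonlinear bound states*, arXiv:2510.19538; *Stability and instability analysis of resonance-induced nonlinear bound states*, arXiv:2610.01875.

[14] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); Commun. Pure Appl. Math. **39**, 51 (1986).

[15] J. Jendrej, M. Kowalczyk and A. Lawrie, Duke Math. J. **171**, 3643 (2022).

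[16] S. Gustafson and T. Inui, *Two-solitons with logarithmic separation for 1D NLS with repulsive delta potential*, arXiv:2310.08865.

[17] V. I. Karpman and V. V. Solov'ev, Physica D **3**, 487 (1981); J. P. Gordon, Opt. Lett. **8**, 596 (1983).

[18] Yu. D. Golovaty and R. O. Hryniv, J. Phys. A **43**, 155204 (2010).
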